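# The Inflationary Valleys of Supersymmetric Hybrid Inflation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The valleys of R-symmetric hybrid inflation are classified for an arbitrary gauge group, Higgs representation and superpotential $W=Sf(\Phi)$, with the D-terms included. A bounded, tachyon-free valley which leads to a plateau is shown either to be classically flat, as in standard and shifted hybrid inflation, or to approach the plateau as an inverse power $\sigma^{-p}$ of the inflaton. The exponents which occur are exactly the rational numbers with $2<p\le6$. In the small-field limit, all the sloped valleys thus give a spectral index between $1-7/(4N)$ and $1-3/(2N)$, to leading order in the inverse number of e-foldings $1/N$. Stable valleys which avoid the monopole problem are constructed for every pattern of gauge symmetry breaking. In the cubic $SU(5)$ model, the standard model direction is proved to be the unique global minimum throughout inflation.

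## 1 Introduction

Hybrid inflation [1] fits into supersymmetric (SUSY) grand unified theories (GUTs) with little extra structure [2]. A gauge singlet $S$, which enters the superpotential linearly because of an R-symmetry, rolls along a valley of minima of the Higgs fields. In the standard realization, these fields vanish on the valley. The GUT symmetry then breaks only when inflation ends, and monopoles are overproduced.

The lectures of Lazarides [3] describe two cures within the Pati–Salam model. Shifted hybrid inflation [4] uses a classically flat valley on which the symmetry is already broken. Smooth hybrid inflation [5] uses a sloped valley, whose potential approaches a plateau as $\sigma^{-4}$, where $\sigma=\sqrt2|S|$. The extension to simple gauge groups is left in [3] as a possibility.

Later work has enlarged the list of examples. The couplings $S(\bar\phi\phi)^m$ give $\sigma^{-p}$ with $p=2m/(m-1)$ [6]. The coupling $S\,{\rm tr}\,\Phi^3$ in $SU(5)$ gives $p=6$ when $\Phi$ is taken along hypercharge [7], and $p=4$ has also been obtained from renormalizable couplings [8]. In the wider class of mutated hybrid potentials, any positive exponent can be arranged [9]. The exponent fixes the spectral index $n_s$, which is now measured to about $0.003$ [10]. To our knowledge, it has not been determined which exponents are possible when the Higgs sector and its coupling to $S$ are arbitrary.

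We answer this question in Sects. 2 and 3, and obtain the resulting window for $n_s$ in Sect. 4. In Sect. 5, we extend the smooth solution of the monopole problem to all gauge groups. The classification concerns the classical potential of global SUSY. We add nothing to the treatment of reheating and leptogenesis in [3].

## 2 Supersymmetric Hybrid Inflation

### 2.1 The Potential

Let a compact gauge group $G$ act unitarily on the superfields $\Phi=(\Phi_1,\dots,\Phi_n)$. The gauge couplings are absorbed in the Hermitian generators $T_a$. If $S$ carries the R-charge of the superpotential and $\Phi$ is R-neutral, the most general superpotential is

$$W=Sf(\Phi). \tag{1}$$

Here $f$ is any $G$-invariant function holomorphic in a neighbourhood of a closed ball $\mathcal B$ about the origin. Non-renormalizable terms of all orders are thus allowed. With canonical kinetic terms and no Fayet–Iliopoulos terms, the potential is

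$$V(u,\Phi)=|f|^2+uB+V_D,\qquad u=|S|^2, \tag{2}$$

where

$$B=\sum_i|\partial_if|^2,\qquad V_D=\frac12\sum_aD_a^2,\qquad D_a=\Phi^\dagger T_a\Phi .$$

### 2.2 Inflationary Valleys

By an *inflationary valley* we mean a continuous path $\Phi(u)$ in $\mathcal B$, defined for all large $u$, with three properties:

**i.** $V$ is stationary with respect to $\Phi$ on the path.

**ii.** There are no tachyons, i.e., the Hessian of $V$ in the real and imaginary parts of $\Phi$ is non-negative.

**iii.** The potential on the path, $U(u)=V(u,\Phi(u))$, is bounded.

The valley may be only metastable, and may have massless directions or non-zero D-terms. Our main result is the following.

**Theorem.** *Every inflationary valley is of one of two types.*

*(a) Flat. For large $u$, $U$ is constant and $\Phi(u)$ is a D-flat critical point of $f$.*

*(b) Sloped. There are $V_0,\sigma_0>0$ such that, as $\sigma\to\infty$,*

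$$U=V_0\left[1-\left(\frac{\sigma_0}{\sigma}\right)^p+\cdots\right],\qquad p\in\mathbb Q,\quad 2<p\le6 . \tag{3}$$

*The dots stand for higher fractional powers of $1/\sigma$, and the series may be differentiated term by term.*

*Conversely, every rational $p$ with $2<p\le6$ occurs on a valley of strict local minima for some polynomial $f$ of two fields.*

Standard and shifted hybrid inflation are of type (a), with $\Phi=0$ and $\Phi\ne0$ respectively. The smooth model of [3,5] is of type (b) with $p=4$.

## 3 Detailed Analysis of the Valleys

### 3.1 The Power Law

Call a set or function *tame* if it can be defined, using logical operations and quantifiers over real variables, from polynomials and analytic functions restricted to compact boxes. We use three standard facts [11]:

**i.** A tame subset of the line is a finite union of points and intervals. A tame subset of the plane with finitely many points above each $u$ is, for large $u$, a finite union of disjoint graphs of continuous tame functions.

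**ii.** A tame set of pairs $(u,\Phi)$ with a point above every large $u$ contains the graph of a tame function.

**iii.** For large $u$, a tame function is a convergent series in powers of $u^{-1/k}$, for some integer $k$, with finitely many positive powers of $u$.

For fixed $u$, the critical values of $V$ on $\mathcal B$ form a tame set of measure zero (Sard's theorem), and hence a finite set. By fact i, the continuous function $U$ eventually lies on a single tame graph.

Let $\Sigma$ be the tame set of pairs $(u,\Phi)$, with $\Phi\in\mathcal B$, at which $V$ is stationary, has no tachyons and equals $U(u)$. Along any differentiable path in $\Sigma$, stationarity gives

$$U'(u)=B. \tag{4}$$

This holds in fact at all points of $\Sigma$ with large $u$. Otherwise, facts i–iii would provide a differentiable path on which it fails.

If $U$ is eventually constant, (4) gives $\partial f=0$. Then $V_D$ is stationary and, being homogeneous, it vanishes. This is case (a).

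Otherwise $U$ is increasing and bounded. Fact iii then gives, with $c>0$ and rational $q=p/2>0$,

$$U\simeq V_0-cu^{-q},\qquad b^2\equiv B\simeq cq\,u^{-q-1},\qquad U''\simeq-(q+1)\frac{b^2}{u}. \tag{5}$$

Since $U\ge0$, we have $V_0>0$. By fact ii, we may replace the valley by a tame path in $\Sigma$, which has the same $U$. This path is bounded, so by fact iii it has a limit $\Phi_\infty$ and finite length. It remains to show that $1<q\le3$. Below, $C$ denotes various constants independent of $u$.

### 3.2 The Stationarity Conditions

Put $w_i=\overline{\partial_if}$, so that $|w|=b$, and define $v=w/b$ and $\mathcal D=\sum_aD_aT_a$. We write $f''$ and $f'''$ for the tensors of holomorphic derivatives. Gauge invariance of $f$, and its derivative along $w$, give

$$w^\dagger T_a\Phi=0,\qquad f''(T_a\Phi,w)=-w^\dagger T_aw. \tag{6}$$

The condition $\partial V/\partial\Phi_i=0$ reads

$$\bar f\,\bar w+u\,f''w+\overline{\mathcal D\Phi}=0. \tag{7}$$

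Its first and last terms are orthogonal by (6). Contracting (7) with $w$, contracting it with $\mathcal D\Phi$, and taking the norm of its middle term, we obtain respectively

$$f''(v,v)=-\frac{\bar f}{u},\qquad \rho\equiv v^\dagger\mathcal Dv=\frac{|\mathcal D\Phi|^2}{ub^2},\qquad u|f''v|^2=\frac{|f|^2}{u}+\rho . \tag{8}$$

The second of these is the usual relation between D- and F-terms at a stationary point [12].

This relation controls the D-terms. We have $2V_D=\Phi^\dagger\mathcal D\Phi\le C|\mathcal D\Phi|$ and $\rho\le\|\mathcal D\|\le CV_D^{1/2}$. Therefore $V_D^2\le Cub^2\rho\le Cub^2V_D^{1/2}$, which gives

$$V_D\le C(ub^2)^{2/3},\qquad 0\le\rho\le C(ub^2)^{1/3}. \tag{9}$$

By (5), $ub^2\to0$. So $V_D\to0$ and $V_0=|f(\Phi_\infty)|^2$.

### 3.3 The Lower Bound on the Exponent

We follow the usual proof of the Łojasiewicz gradient inequality [13]. Since $U\ge|f|^2$ and $b$ is eventually decreasing,

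$$V_0-U\le|f(\Phi_\infty)|^2-|f(\Phi(u))|^2\le C\,b(u)\int_u^\infty|\Phi'(u_1)|\,du_1 . \tag{10}$$

The integral tends to zero because the path has finite length. Thus $u^{-q}=o(u^{-(q+1)/2})$, and $q>1$.

### 3.4 The Upper Bound on the Exponent

We now use the absence of tachyons. Testing stability along the direction of the F-terms is familiar from the study of SUSY breaking vacua [12,14]. Here we combine this test with the equation for the motion along the valley.

At the point considered, make $f$ positive by a constant phase, which does not change $V$. Displace the Higgs fields by

$$\Phi\to\Phi+\tau v,\qquad\tau\ \text{real}. \tag{11}$$

Using (6) and (8), we find to second order in $\tau$

$$\begin{aligned}
\Delta|f|^2&=2fb\,\tau+\Big(b^2-\frac{f^2}{u}\Big)\tau^2,\\
u\,\Delta B&=-2fb\,\tau+\Big(\frac{f^2}{u}+\rho+ub\,{\rm Re}f'''(v,v,v)\Big)\tau^2,\\
\Delta V_D&=\rho\,\tau^2 .
\end{aligned}\tag{12}$$

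The terms $f^2/u$ cancel. We are left with $\Delta V=Q\tau^2$, where

$$Q=b^2+2\rho+ub\,{\rm Re}f'''(v,v,v). \tag{13}$$

The third derivatives of $f$ are bounded on $\mathcal B$. So (5) and (9) give

$$Q\le C\left(u^{-q-1}+u^{-q/3}+u^{-(q-1)/2}\right). \tag{14}$$

On the other hand, $Q$ cannot be too small. Let $\mathcal H$ be the real Hessian of $V$, so that $\mathcal H(v,v)=2Q$. Differentiating the stationarity condition along the valley gives $\mathcal H(\Phi',\delta)=-dB(\delta)$ for every displacement $\delta$. Taking $\delta=\Phi'$ and $\delta=v$, and using (4) and (12), we get

$$\mathcal H(\Phi',\Phi')=-U'',\qquad\mathcal H(\Phi',v)=\frac{2fb}{u}. \tag{15}$$

Since $\mathcal H$ is non-negative, the Cauchy–Schwarz inequality applies and yields

$$Q\ge\frac{2f^2b^2}{u^2(-U'')}\simeq\frac{2V_0}{(q+1)\,u}. \tag{16}$$

If $q>3$, every term in (14) falls faster than $1/u$, which contradicts (16). Hence $q\le3$, and (3) is established.

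### 3.5 Realization of All the Exponents

Any rational $p$ in $(2,6]$ can be written as $p=2d/(d-2)$ with rational $d\ge3$. Choose a positive integer $m$ such that $md$ is an integer. For two gauge singlets $x,y$, in convenient units, put $s=x^2+y^2-1$ and consider the polynomial

$$f=1-\sum_{j=0}^3\binom dj\,y^{m(d-j)}(s-y^m)^j-y^{md}(s-y^m)^3. \tag{17}$$

We will show that the real curve $y=t$, $x=(1+t^m-t^2)^{1/2}$ is a valley for small $t>0$. On this curve, $s=t^m$.

Near any of its points, the sum in (17) is the third order Taylor polynomial of $s^d$ about $s=y^m$. So, for a displacement $\delta$ from that point,

$$f=F(\varrho)-t^{md}(\nu\cdot\delta)^3+O(\delta^4). \tag{18}$$

Here $\varrho=(x^2+y^2)^{1/2}$, $F(\varrho)=1-(\varrho^2-1)^d$, and $\nu$ is the gradient of $s-y^m$ at the point. For small $s$,

$$F'\simeq-2ds^{d-1},\quad F''\simeq-4d(d-1)s^{d-2},\quad F'''\simeq-8d(d-1)(d-2)s^{d-3}.$$

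The potential is stationary when $u=-F/F''\simeq s^{2-d}/[4d(d-1)]$, which grows monotonically as $t\to0$.

Write $\delta=\alpha+i\beta$ and resolve the real vectors $\alpha,\beta$ into radial and angular components. The second variation of $V$ is

$$\begin{aligned}
\Delta V={}&(F'^2+uF'F''')\,\alpha_r^2+\left[F'^2+u(2F''^2-F'F''')\right]\beta_r^2+\frac{2uF'^2}{\varrho^2}\,\beta_\theta^2\\
&+\kappa\left[(\nu\cdot\alpha)^2-(\nu\cdot\beta)^2\right].
\end{aligned}\tag{19}$$

The last line comes from the cubic term in (18), and $\kappa\simeq24d\,us^{2d-1}>0$.

The three coefficients in the first line are positive, and each is at least of order $us^{2d-2}\gg\kappa$. So (19) is positive definite in $\beta$. It is also positive definite in $\alpha$, because $\nu_\theta=-mt^{m-1}x/\varrho\ne0$. The curve therefore consists of strict local minima. On it,

$$1-U=1-F^2-uF'^2\simeq\frac{d-2}{d-1}\,s^d\propto u^{-d/(d-2)}, \tag{20}$$

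which is the required exponent. This completes the proof of the theorem. The examples (17) are tuned, and their only purpose is to show that the range in (3) is exact.

### 3.6 More General Models

The bounds survive three generalizations.

**i.** *Non-canonical Higgs kinetic terms.* Let the Kähler potential be $|S|^2+K(\Phi,\bar\Phi)$, with $K$ invariant and real analytic, and with positive definite metric on $\mathcal B$. Use Kähler normal coordinates at the point considered. Then $T_a\Phi$ and $T_a$ in (6)–(8) are replaced by the Killing vector and its derivative, in terms of which $D_a$ has the same expansion to second order. Equation (9) persists since $D_a=\partial K\cdot T_a\Phi$. The only new term in $Q$ is a curvature term bounded by $Cub^2=O(u^{-q})$. The theorem is thus unchanged.

**ii.** *Spectator fields.* Add to $W$ terms $X_Ah_A(\Phi)$, where the $X_A$ may be gauge non-singlets, and suppose that $X_A=h_A=0$ on the valley. This covers the colour sextet of [4]. Stationarity in $X_A$ gives $\partial h_A\cdot w=0$, and we include these conditions in the definition of $\Sigma$. The new term $\sum|h_A|^2$ in $V$ then has zero gradient and is $O(\tau^4)$ along (11). The theorem is again unchanged.

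**iii.** *Several singlets.* Let $W=\sum_{A=1}^kS_Af_A(\Phi)$ and $u=\sum|S_A|^2$, and let conditions i and ii of Sect. 2.2 refer also to the direction of the vector $S_A$. Suppose that $\partial_if_A$ has rank at least $k-1$ on the closure of the valley, so that only one combination of the singlets is light. Then $p\le6$ still holds.

To see this, note that Sect. 3.1 applies with $B=|\sum_AS_A\partial f_A|^2/u$. Rotate the singlets so that $S_A=\sqrt u\,(1,0,\dots,0)$ at the point considered, and write $f_A=(f,h)$. Stationarity in the direction of $S_A$ gives $\partial h\cdot w=0$.

Equation (7) acquires a term $\bar h\cdot\partial h$, which is orthogonal to $\bar w$ and to $\overline{\mathcal D\Phi}$. The first two relations in (8), and hence (9), are therefore unaffected. The rank condition gives $|h|\le C|\bar h\cdot\partial h|\le Cu|f''w|\le Cub$. If $q>3$, this implies $h\to0$ and $|f|^2\to V_0$.

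Now accompany (11) by a tilt of $S_A$ to the direction $(1,\tau\bar h/ub)$. The tilt cancels the new term of (7) in the first order change of the F-terms of $\Phi$. As a result (15) is unchanged, while $Q$ gains only

$$3\,{\rm Re}\,\bar h\cdot h''(v,v)-\frac{|h|^2}{u}\le Cub .$$

The contradiction between (14) and (16) follows as before. We do not claim $p>2$ in this case.

## 4 The Spectral Index

Consider single-field slow roll along a sloped valley. We take the small-field limit, in which the reduced Planck scale $m_P$ becomes large compared with all the scales in $f$, at a fixed number of e-foldings $N$. Inflation then takes place at $\sigma_0\ll\sigma\ll m_P$, where (3) applies. The field $\sigma$ is canonical there, since $d\Phi/d\sigma\to0$.

The slow roll parameters are

$$\eta=-p(p+1)\frac{m_P^2\sigma_0^p}{\sigma^{p+2}},\qquad\epsilon\ll|\eta| .$$

As in [3], we end inflation at $\eta=-1$. Integrating $dN=U\,d\sigma/(m_P^2\,dU/d\sigma)$ gives the usual result for an inverse power [9],

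$$n_s=1+2\eta=1-\frac{2(p+1)}{(p+2)N+p+1},\qquad\frac{dn_s}{d\ln k}=-\frac{p+2}{2(p+1)}(1-n_s)^2. \tag{21}$$

The theorem now implies, for every gauge group and every $f$,

$$1-\frac{14}{8N+7}\le n_s<1-\frac{6}{4N+3},\qquad\frac47\le-\frac{dn_s/d\ln k}{(1-n_s)^2}<\frac23 . \tag{22}$$

Neither range can be narrowed. The first is a quarter as wide as the range $1-2/N<n_s<1-1/N$ of general mutated hybrid potentials. The second does not involve $N$.

For $N=50$, which is typical of reheat temperatures near $10^9$ GeV, we find

$$0.9656\le n_s\lesssim0.9704 .$$

This whole interval lies within one standard deviation of the combined microwave background result $n_s=0.9682\pm0.0032$ [10]. It lies between $0.8$ and $2.5$ standard deviations below the value $0.9728\pm0.0029$ obtained when DESI data are added [10].

The window (22) is asymptotic. How soon the limit is reached depends on $f$ and, if the D-terms do not vanish on the valley, on the gauge couplings. It does not apply to flat valleys, whose slope comes from radiative and other corrections.

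## 5 The Monopole Problem

If $\Phi$ contains no gauge singlet, then $\partial f(0)=0$. Since $B>0$ on a sloped valley, $G$ is necessarily broken there. To avoid monopoles, we also need the unbroken group to stay the same until the vacuum is reached. We now show that this can always be arranged.

### 5.1 Straight Valleys

Take

$$f=\mu^2\left[1-P(\Phi/M)\right], \tag{23}$$

where $P$ is a homogeneous invariant of degree $d\ge3$. Let $e$ be a unit vector with $P(e)=1$ and $\partial P(e)=d\,\bar e$.

Gauge invariance gives $e^\dagger T_ae=0$. So the D-terms vanish on the complex line $\Phi=Mze$, and the gradient of $V$ is tangent to this line. With $\tilde u=u/M^2$, the potential on it has the one-field form of [5–7],

$$V=\mu^4\left(|1-z^d|^2+d^2\tilde u\,|z|^{2d-2}\right). \tag{24}$$

Up to a $d$-th root of unity, its minimum is at the unique $z\in(0,1)$ which satisfies

$$1-z^d=d(d-1)\,\tilde u\,z^{d-2}. \tag{25}$$

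The energy there is $U=\mu^4(1-z^d)[1+z^d/(d-1)]$. The path runs from a plateau with $p=2d/(d-2)$ to the SUSY vacuum at $z=1$, $S=0$.

We must check the stability in the other directions. Let $P''$ be the Hessian of $P$ at $e$. Homogeneity and gauge invariance give

$$P''e=d(d-1)\bar e,\qquad P''T_ae=-d\,\overline{T_ae}.$$

So $P''$ is block diagonal with respect to $e$, the complex span of the $T_ae$, and the orthogonal complement $\mathcal N$ of these.

For $\delta$ orthogonal to $e$, choose orthonormal coordinates in which $P''(\delta,\delta)=d\sum_\alpha\lambda_\alpha\delta_\alpha^2$ with $\lambda_\alpha\ge0$ (Takagi factorization). On the gauge block $\lambda_\alpha=1$, and the ${\rm Re}\,\delta_\alpha$ are gauge rotations.

To second order, $P(ze+\delta)=z^d+\frac12z^{d-2}P''(\delta,\delta)$. Using (25), we find that the F-term potential changes by

$$\mu^4\tilde u\,z^{2d-4}\left[\,|P''\delta|^2-d\,{\rm Re}\,P''(\delta,\delta)\right].$$

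The real and imaginary parts of $\delta_\alpha$ therefore have

$$m^2_{\alpha\mp}=\frac{\mu^4(1-z^d)^2}{(d-1)^2|S|^2}\,\lambda_\alpha(\lambda_\alpha\mp1). \tag{26}$$

The D-terms add a non-negative contribution in the gauge block.

The sign in (26) does not depend on $S$. If all $\lambda_\alpha>1$ on $\mathcal N$, the path is stable for every $S\ne0$. If some $\lambda_\alpha$ lies in $(0,1)$, it is tachyonic for every $S\neq0$. In the stable case, the physical masses are of order $\mu^2/|S|$ during inflation. They far exceed the Hubble parameter $H=\mu^2/(\sqrt3m_P)$, which justifies the single-field treatment.

The homogeneous motion remains on the line $\Phi=Mze$ after inflation. The energy density is below $\mu^4$ and decreases with the expansion, while $V=\mu^4$ at $z=0$. So $z$ never vanishes, and the unbroken group is the stabilizer of $e$ at all times. There is no symmetry breaking transition at which monopoles could form. As in [3,5], we do not consider inhomogeneities amplified during the oscillations.

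### 5.2 Arbitrary Breaking Patterns

Let $G_0$ be any closed subgroup of $G$. By the Mostow–Palais theorem [15], $G_0$ is the stabilizer of a unit vector $e_0$ in some finite-dimensional real orthogonal representation. We take $\Phi$ in the complexification of this representation.

On the real unit sphere, choose a smooth, even, invariant function which, near $e_0$, equals the squared distance from the orbit $Ge_0$. Approximate it in the $C^2$ norm by a polynomial, and average this over $G$ and over $\Phi\to-\Phi$. Multiplying the terms by powers of $\Phi^T\Phi$, we obtain a homogeneous real invariant $P_1$ of even degree $d\ge4$.

Consider a small disc in the sphere through $e_0$, normal to the orbit. If the approximation is good enough, $P_1$ has positive definite Hessian on this disc and a unique interior minimum $e$. The group $G_0$ preserves the disc, so it fixes $e$. By the slice theorem, the stabilizer of any point of the disc is contained in $G_0$. Thus $e$ has stabilizer exactly $G_0$.

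Now put

$$P=\left[1-P_1(e)\right](\Phi^T\Phi)^{d/2}+P_1. \tag{27}$$

Then $P(e)=1$ and $\partial P(e)=de$. The Hessian of $P$ on the sphere is the restriction of $P''-d\cdot\mathbb 1$, and it is positive definite normal to the orbit. Hence all $\lambda_\alpha>1$ on $\mathcal N$.

We see that *every breaking $G\to G_0$ can be realized by smooth hybrid inflation on a stable valley with unbroken group $G_0$ throughout*. This includes the breaking of $SO(10)$ or $E_6$ to the standard model group.

No tuning of the coefficients of $P$ is involved. Indeed, $Ge$ is a non-degenerate critical orbit of ${\rm Re}\,P$ on the complex unit sphere. It therefore persists, with the same stabilizer and with $\lambda_\alpha>1$, under small changes of these coefficients. Lower degrees are excluded by a $Z_d$ symmetry. The construction does not, however, bound $d$ or the size of the representation.

### 5.3 The $SU(5)$ Model

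For the adjoint of $SU(5)$, with Kähler potential ${\rm tr}\,\Phi^\dagger\Phi$, a stronger statement holds. Take the cubic model of [7], with

$$P=\sqrt{30}\,{\rm tr}\,\Phi^3,\qquad e=-\frac{1}{\sqrt{30}}\,{\rm diag}(2,2,2,-3,-3). \tag{28}$$

Here $P''(\delta,\delta)=6\sqrt{30}\,{\rm tr}(e\delta^2)$, which gives $\lambda=4$ for the colour octet and $\lambda=6$ for the weak triplet. The standard model direction is thus stable. The same calculation along ${\rm diag}(1,1,1,1,-4)$ gives $\lambda=2/3$, so the $SU(4)\times U(1)$ direction is tachyonic.

We now show that the direction (28) is the global minimum. Set $M=1$, and let $a_j$ be the complex eigenvalues of $\Phi$. Define

$$r^2=\sum_j|a_j|^2,\qquad\omega=\sum_j\Big|a_j^2-\frac15\sum_la_l^2\Big|^2=\sum_j|a_j|^4-\frac15\Big|\sum_ja_j^2\Big|^2 .$$

The squared norm of a matrix is at least the sum of the squared moduli of its eigenvalues. So $|\partial P|^2=270\,\|\Phi^2-\frac15{\rm tr}\,\Phi^2\|^2\ge270\,\omega$. Since $\sum a_j=0$, the Cauchy–Schwarz inequality also gives $|P|\le r\sqrt{30\,\omega}$.

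For five real numbers with zero sum, we have [16]

$$\sum_jx_j^4\ge\frac7{30}\Big(\sum_jx_j^2\Big)^2, \tag{29}$$

with equality only for multiples of permutations of $(2,2,2,-3,-3)$. Indeed, at an extremum of the ratio, the $x_j$ are roots of a cubic with no quadratic term. This leaves the patterns $(2,2,2,-3,-3)$, $(1,1,-1,-1,0)$, $(1,-1,0,0,0)$ and $(1,1,1,1,-4)$. Their ratios are $7/30$, $1/4$, $1/2$ and $13/20$.

A common phase, which affects neither $r$ nor $\omega$, makes $\sum a_j^2$ real. Write $a_j=x_j+iy_j$, $X=\sum x_j^2$ and $Y=\sum y_j^2$. Applying (29) to both $x$ and $y$, we get

$$\omega\ge\frac7{30}(X^2+Y^2)-\frac15(X-Y)^2=\frac{r^4}{30}+\frac{XY}{3}. \tag{30}$$

Hence $|P|\le(30\,\omega)^{3/4}$ and $|\partial P|^2\ge9|P|^{4/3}$. It follows that

$$V\ge\mu^4\left[(1-|P|)^2+9\tilde u\,|P|^{4/3}\right]. \tag{31}$$

The right hand side is (24) with $z^3=|P|$. Equality at its minimum requires $P>0$ and $V_D=0$, so that $\Phi$ is unitarily diagonalizable. It also requires $XY=0$ and equality in (29).

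Therefore, *for every $S\ne0$, the global minimum over all 24 complex Higgs fields is the standard model valley, and it is unique up to $SU(5)$ and $Z_3$ transformations.* The alignment adopted in [7] is thus a consequence of the model. By contrast, the prototype of standard $SU(5)$ hybrid inflation ends in the $SU(4)\times U(1)$ vacuum [17].

### 5.4 Supergravity Corrections and a Numerical Example

On a straight valley, the leading correction from minimal supergravity is $\mu^4\sigma^4/(8m_P^4)$ [6,18]. Let $\xi$ be the ratio of its slope to the classical slope at horizon crossing, $\sigma=\sigma_Q$. The total slope at $\sigma=t\sigma_Q$ is then proportional to $t^{-p-1}(1+\xi t^{p+4})$. To leading order in $1/N$, this gives

$$N(1-n_s)=2(p+1-3\xi)\int_0^1\frac{t^{p+1}\,dt}{1+\xi t^{p+4}}\le\frac{2(p+1)}{p+2}\le\frac74 . \tag{32}$$

The lower bound on $n_s$ thus survives this correction. The upper bound needs $\xi\simeq(p+2)N\sigma_Q^2/(2m_P^2)\ll1$.

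As an illustration, take the model (28), for which $\sigma_0^6=M^6/54$. We put $M=7\times10^{15}$ GeV and $N=50$, and neglect radiative and soft terms. The above formulae give $\sigma_Q\approx4.9\times10^{16}$ GeV, $\xi\approx0.08$ and $n_s\approx0.968$.

A scalar amplitude of $2.1\times10^{-9}$ requires $\mu\approx4\times10^{14}$ GeV. The scale which suppresses $S\,{\rm tr}\,\Phi^3$ is then about $4\times10^{17}$ GeV, well above $\sigma_Q$. At horizon crossing, $|\Phi|\approx5\times10^{13}$ GeV exceeds $H$ by a factor of about $10^3$, so quantum fluctuations do not restore the symmetry.

## 6 Conclusions

We have determined the possible plateaus of hybrid inflation with superpotential $Sf(\Phi)$, for any gauge group and Higgs sector. The shifted and smooth models represent the only two types of bounded, tachyon-free valley which lead to a plateau. On a sloped valley, the exponent can be any rational number in $(2,6]$ and nothing else. The resulting window (22) is a prediction of the whole class in the small-field limit, and the cubic model lies at its red end.

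We have also shown that the smooth solution of the monopole problem is available for every breaking pattern. In the cubic $SU(5)$ model, the inflationary valley itself selects the standard model group.

Two known difficulties remain. The quartic term in $S$ of a general Kähler potential must be small, as in [3]. Also, the masses (26) vanish in the SUSY vacuum. For simple groups, this leaves the light charged fields which generally accompany an R-symmetry [19], so the models of Sect. 5 are not by themselves complete GUTs.
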